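\documentclass[10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Fokker--Planck equation with logarithmic potential]{Anomalous Wave Structure of the Fokker--Planck Equation with Logarithmic Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the pointwise structure of the Green function of the kinetic Fokker--Planck equation in $\R^d$, $d\ge2$, when the equilibrium has a power tail. Matching upper and lower bounds hold for all times, positions and velocities. They consist of a fluid wave, a flight wave with an algebraic tail, and a kinetic wave of Kolmogorov type. For the model potential we also find exact asymptotics. In the anomalous regime the Green function is, with relative error $o(1)$, the fractional heat kernel times a cutoff function of $|x|/t^{3/2}$. Thus the fractional diffusion approximation holds pointwise precisely when $|x|=o(t^{3/2})$.
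\end{abstract}
\maketitle

\section{Introduction}

\subsection{The model}

Particles driven by white noise and slowed by a friction force are described by the kinetic Fokker--Planck equation
\begin{equation}\label{FP}
\partial_tF+v\cdot\nabla_xF=\nabla_v\cdot\big[\nabla_vF+(\nabla_v\Phi)F\big],\qquad x,v\in\R^d,\ t>0 .
\end{equation}
Lin, Wang and Wu \cite{LWW} studied the space-time shape of its solutions for $\Phi=\jb v^\gamma/\gamma+\Phi_0$, where $\gamma>0$ and $\jb v=(1+|v|^2)^{1/2}$. They found that the shape is sensitive to $\gamma$. For all these potentials the macroscopic motion is still ordinary diffusion. The macroscopic law itself changes at the end $\gamma=0$ of the scale, where the potential is logarithmic and the friction decays like $1/|v|$. This is also the friction law of Sisyphus cooling \cite{BAK}.

Throughout the paper $d\ge2$, and $\Phi$ is a smooth even function such that, for some $\beta\in\R$,
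\begin{equation}\label{hyp}
|\Phi(v)-\beta\log\jb v|+\jb v|\nabla\Phi(v)|+\jb v^2|\Delta\Phi(v)|\le C .
\end{equation}
Neither radial symmetry nor asymptotic homogeneity is assumed. The \emph{model potential} is $\Phi=\beta\log\jb v+\Phi_0$. Set $\M=e^{-\Phi}$. Our main case is $\beta>d$, and there we normalize $\int\M\,dv=1$. The solution of \eqref{FP} with initial value $\delta_0(x)\delta_{v_0}(v)$ is written as
\[
F(t,x,v)=\M(v)\,p(t,x;v_0,v),
\]
and $p$ is called the Green function. Equivalently, $F$ is the density of $(X_t,V_t)$, where
\[
dV_t=\sqrt2\,dW_t-\nabla\Phi(V_t)\,dt,\qquad V_0=v_0,\qquad X_t=\int_0^tV_s\,ds .
\]
The generator of $V$ is $L=\Delta-\nabla\Phi\cdot\nabla$. It has no spectral gap in $L^2(\M)$.

\subsection{Main theorems}

We begin with notation. We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ for $f\lesssim g\lesssim f$. If an expression $g_c$ contains a constant $c$ in its exponentials, then $f\simeq g_c$ means that $C^{-1}g_C\le f\le Cg_{1/C}$ for some $C\geq1$. Constants depend only on $d$, $\Phi$ and parameters declared to be fixed. The ball $\{|v|<r\}$ is $B_r$, and $\Pb_v$, $\E_v$ refer to the process with $V_0=v$. Put
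\[
w=\max(\jb{v_0},\jb v),\qquad Q=\frac{|v-v_0|^2}{t}+\frac{|x-\frac t2(v_0+v)|^2}{t^3}.
\]
For $\beta>d$ put
\[
\alpha=\frac{\beta+2-d}{3}>\frac23,\qquad
R=R(t)=\begin{cases}(1+t)^{1/\alpha},&\alpha<2,\\ \sqrt{(1+t)\log(e+t)},&\alpha=2,\\ \sqrt{1+t},&\alpha>2,\end{cases}
\qquad \Lambda=R+w^3 .
\]

The first theorem combines Proposition \ref{doubling}, Theorem \ref{upper} and Theorem \ref{lower}.

\begin{theorem}[Global structure]\label{main}
The following hold for all $t>0$ and $x,v_0,v\in\R^d$.
\begin{enumerate}
\item If $\beta>d$, then
\begin{equation}\label{three}
p(t,x;v_0,v)\simeq\left[\frac{e^{-c|x|^2/\Lambda^2}}{\Lambda^d}+\frac{t+w^{3\alpha}}{(\Lambda+|x|)^{d+\alpha}}+\frac{(\jb{v_0}\jb v)^{3\alpha}}{t^{2d}(\sqrt t+w)^{6\alpha-\beta}}\right]e^{-cQ}.
\end{equation}
\item If $\beta<d$, then $p(t,x;v_0,v)\simeq t^{-2d}(\sqrt t+w)^{\beta}e^{-cQ}$.
\end{enumerate}
\end{theorem}

We call the three terms of \eqref{three} the \emph{fluid wave}, the \emph{flight wave} and the \emph{kinetic wave}.

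\begin{corollary}[Spatial density]\label{density}
If $\beta>d$, $|v_0|\le1$ and $t\ge1$, then for all $x$
\[
\int F(t,x,v)\,dv\simeq\left[\frac{e^{-c|x|^2/R^2}}{R^d}+\frac{t}{(R+|x|)^{d+\alpha}}\right]e^{-c|x|^2/t^3}.
\]
Hence $\E_{v_0}|X_t|^k\asymp R^k$ for fixed $0<k<\alpha$, and $\E_{v_0}|X_t|^k\asymp R^k+t^{1+\frac32(k-\alpha)}$ for fixed $k>\alpha$.
\end{corollary}

For the model potential with $\beta>d$, Fournier and Tardif \cite[Theorem 4 and Remark 6]{FT2} proved that $X_t/R(t)$ converges in law for every $v_0\ne0$. The limit does not depend on $v_0$. It is nondegenerate and isotropic, $\alpha$-stable if $\alpha<2$ and Gaussian if $\alpha\ge2$. Let $\mathsf s$ be its density. For $\alpha<2$, the function $R^{-d}\mathsf s(x/R)$ is a fractional heat kernel at time $1+t$.

\begin{theorem}[Exact profile]\label{exact}
Let $\Phi$ be the model potential with $\beta>d$. Formula \eqref{Theta} below defines a constant $C_*>0$ and a continuous, strictly decreasing function $\Theta:[0,\infty)\to(0,1]$ with $\Theta(0)=1$. For fixed $v_0$, $v$ and $A>0$, the following hold as $t\to\infty$.
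\begin{enumerate}
\item $\sup_x|R^d\,p(t,x;v_0,v)-\mathsf s(x/R)|\to0$.
\item If $d<\beta<d+4$, then uniformly for $|x|\le At^{3/2}$,
\[
p(t,x;v_0,v)=(1+o(1))\,\frac1{R^{d}}\,\mathsf s\Big(\frac xR\Big)\,\Theta\Big(\frac{|x|}{t^{3/2}}\Big).
\]
\item If $\beta\ge d+4$, then uniformly for $R\log t\le|x|\le At^{3/2}$,
\[
p(t,x;v_0,v)=(1+o(1))\,\frac{C_*\,t}{|x|^{d+\alpha}}\,\Theta\Big(\frac{|x|}{t^{3/2}}\Big).
\]
\end{enumerate}
\end{theorem}

By part (2) and Theorem \ref{main}, the ratio of $p$ to the fractional heat kernel tends to $1$ along a sequence $(t,x)$ with $t\to\infty$ if and only if $|x|=o(t^{3/2})$.

We do not treat $d=1$ or the borderline value $\beta=d$. For $\beta\ge d+4$, in the window $R\ll|x|<R\log t$ we obtain the bounds \eqref{three} but no asymptotic equivalent.

\subsection{Review of previous works and main points of the paper}

For $\Phi=0$ the Green function was computed by Kolmogorov \cite{Ko}. Two-sided bounds of the same form hold on bounded time intervals for Lipschitz drifts \cite{DM}. The description of kinetic Green functions for all times, as a sum of fluid and kinetic waves, goes back to the work of Liu and Yu on the Boltzmann equation \cite{LY}.

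For \eqref{FP} with $\gamma>0$ and localized data, the upper bounds of \cite{LWW} show a diffusion wave when $\gamma\ge1$. When $\gamma<1$ they give a rate that is uniform in $x$ inside a cone $|x|\lesssim t$. Outside the cone they give exponential or stretched exponential decay. Gaddy \cite{Ga} recently obtained Nash--Aronson type upper bounds for equations with Gaussian equilibrium.

The logarithmic case has been studied mainly through scaling limits. Nasreddine and Puel \cite{NP} obtained ordinary diffusion for $\beta>d+4$, and the value $\beta=d+4$ is treated in \cite{CNP}. The fractional limit was found in dimension one by Lebeau and Puel \cite{LP} and by Fournier and Tardif \cite{FT1}, and in higher dimensions in \cite{FT2}. Spectral approaches, including quantitative ones, are due to Bouin and Mouhot \cite{BM} and to Dechicha and Puel (see \cite{De}). Bouin, Dolbeault and Lafleche \cite{BDL} proved $L^2$ decay rates. These results concern convergence in law or integral norms, and they do not see the tail of the solution.

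In the physics literature, Barkai, Aghion and Kessler \cite{BAK,AKB} analyzed the one-dimensional model through areas under Bessel excursions. They predicted that the L\'evy law is cut off at $|x|\sim t^{3/2}$, and that this scale controls the high moments.

The main points of this paper are as follows.
\begin{itemize}
\item To our knowledge, Theorem \ref{main} is the first two-sided, global in time estimate of this Green function. It covers the anomalous, critical and normal regimes at once. On the kinetic scale, where $Q\lesssim1$, the flight wave and the kinetic wave are determined up to a constant factor.
\item The operator in \eqref{FP} is local, yet for bounded velocities and $|x|\le t^{3/2}$ its kernel has the form known for symmetric jump processes \cite{CK,BKKL}. This remains true for potentials with no asymptotic profile, where no scaling limit is available.
\item Theorem \ref{exact} turns the fractional diffusion limit into a statement with small relative error, and finds the exact region where this statement holds. Together with Corollary \ref{density}, it establishes for $d\ge2$ the cutoff phenomenon predicted in \cite{BAK,AKB} for $d=1$.
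\end{itemize}

\subsection{Method of proof and plan of the paper}

The exponents have a simple explanation. The velocity reaches size $r$ at rate $r^{-3\alpha}$. It then stays there for a time $r^2$, and the particle moves by $r^3$. So displacements larger than $|x|$ occur at rate $|x|^{-\alpha}$, and they fit into time $t$ only if $|x|\lesssim t^{3/2}$.

To make this precise we use the splitting $L=(L-K)+K$ of \cite{LWW}, with $K$ a compactly supported multiplier. There the resulting Picard iteration is stopped after four terms. We keep all terms and read the series as a sequence of flights, in the spirit of the excursion pictures of \cite{BAK,FT2}.

We choose $K$ so that $L-K$ is conjugate to a diffusion with a doubling weight. This device is borrowed from the heat kernel theory of Grigor'yan and Saloff-Coste \cite{GS1}, and it leads to sharp bounds for one flight. A resolvent estimate replaces the missing spectral gap. Long and short flights are then separated, as in Nagaev's theory of large deviations \cite{Na} and in the theory of jump processes \cite{BGK}.

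Section \ref{pre} contains the estimates for one flight. Sections \ref{fluid} and \ref{flight} prove the upper bound in the fluid region and in the flight region. Section \ref{low} proves the lower bound, and Section \ref{prof} proves Theorem \ref{exact}.

\section{Preliminary}\label{pre}

\subsection{The operator $L$}

A smooth function $m>0$ is a \emph{weight of order $a$} if $-\log m$ satisfies \eqref{hyp} with $\beta=-a$. Let $V$ be the diffusion with generator $L_m=\Delta+\nabla\log m\cdot\nabla$, and let $X_t=\int_0^tV_s\,ds$. Denote by $p_m$ the density of $(X_t,V_t)$ with respect to $dx\,m(v)dv$, and put $q_m(t;v_0,v)=\int p_m\,dx$. We omit the index when $m=\M$.

The function $U_m=m^{-1/2}\Delta m^{1/2}$ satisfies $|U_m|\lesssim\jb v^{-2}$. Conjugation by $m^{1/2}$ and the Feynman--Kac formula give
\begin{equation}\label{FK}
p_m(t,x;v_0,v)=\frac{\Gamma(t,x;v_0,v)}{\sqrt{m(v_0)m(v)}}\ \mathbf E\exp\Big(-\int_0^tU_m(Z_s)\,ds\Big).
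\end{equation}
Here $Z=v_0+\sqrt2\,W$ is conditioned on $Z_t=v$ and $\int_0^tZ_s\,ds=x$, and
\[
\Gamma=\Big(\frac{\sqrt3}{2\pi t^2}\Big)^d\exp\Big(-\frac{|v-v_0|^2}{4t}-\frac{3|x-\frac t2(v_0+v)|^2}{t^3}\Big)
\]
is Kolmogorov's kernel. So $p_m$ is continuous and positive. Reversing the path shows that it is symmetric in $(v_0,v)$. If $m$ is even, $p_m$ is unchanged when $(x,v_0,v)$ changes sign.

We use the following known result. It is proved in \cite{GS2} for $m=\jb v^a$. For its stability under bounded changes of the weight, and for the equivalences used, see \cite{SC}.

\begin{lemma}[Grigor'yan and Saloff-Coste]\label{GSC}
Let $d\ge2$ and let $m$ have order $a>-d$. Then $m\,dv$ is doubling, and the scale invariant Poincar\'e and parabolic Harnack inequalities hold on all balls. In particular $q_m$ is H\"older continuous on the parabolic scale, and
\[
q_m(t;v_0,v)\simeq\frac{e^{-c|v-v_0|^2/t}}{\mathsf V(v_0,\sqrt t)},\qquad \mathsf V(v,r):=r^d(r+\jb v)^a\asymp\int_{v+B_r}m .
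\]
\end{lemma}

This does not apply to $\M$ when $\beta>d$. The next lemma provides a weight to which it does apply. Fix a smooth radial $\chi\not\equiv0$ with $0\le\chi\le1$ and support in $B_1$.

\begin{lemma}\label{hlem}
Let $\beta>d$. There is a smooth even $h\ge1$ with $Lh=\chi$, $h\asymp\jb v^{3\alpha}$ and $|\nabla h|\lesssim h/\jb v$. It is radial if $\Phi$ is.
\end{lemma}

\begin{proof}
Solve $Lg_n=\chi$ in $B_n$ with $g_n=0$ on $\partial B_n$. Then $g_n\le0$, and $g_n$ has the symmetries of $\Phi$. For $r\ge1$ its minimum over $r\le|v|\le n$ is attained on $\partial B_r$. The functions $1+g_n-\min g_n$ are at least $1$, and equal $1$ somewhere in $\overline{B_1}$. By the Harnack inequality they are locally bounded uniformly in $n$. A subsequence therefore converges to some $h\ge1$ with $Lh=\chi$. Moreover $h\ge\underline h(r):=\min_{\partial B_r}h$ outside $B_r$.

Let $r\ge4$. Since $|\nabla\Phi|\lesssim\jb v^{-1}$ and annuli are connected, the Harnack inequality and the interior gradient estimate give $h\asymp\underline h(r)$ and $|\nabla h|\lesssim\underline h(r)/r$ on $B_{2r}\setminus B_r$. Take a cutoff $\zeta$ equal to $1$ on $B_r$ and to $0$ outside $B_{2r}$, with $|\nabla\zeta|\lesssim1/r$. Then
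\[
\int\chi\M=-\int\nabla h\cdot\nabla\zeta\,\M\lesssim\underline h(r)\,r^{d-2-\beta}=\underline h(r)\,r^{-3\alpha}.
\]
Conversely, $f=(\underline h(r)-h)_+$ vanishes outside $B_r$, and $\int|\nabla f|^2\M=\int f\chi\M\le\underline h(r)$. On $\partial B_1$ we have $f\ge\underline h(r)-C$. The Cauchy--Schwarz inequality along rays yields
\[
(\underline h(r)-C)_+^2\lesssim\int_1^rs^{\beta+1-d}ds\int|\nabla f|^2\M\lesssim r^{3\alpha}\underline h(r).
\]
Hence $\underline h(r)\asymp r^{3\alpha}$.
\end{proof}

The Fourier transform $\widehat p_m(t,\eta;v_0,v)=\int e^{-i\eta\cdot x}p_m\,dx$ is the kernel of $e^{-tH_\eta}$ on $L^2(m)$, where $H_\eta=-L_m+i\eta\cdot v$. Since $|\widehat p_m|\le q_m$, we have for $0<2\tau<t$
\begin{equation}\label{sandwich}
|\widehat p_m(t,\eta;v_0,v)|\le q_m(2\tau;v_0,v_0)^{1/2}\,q_m(2\tau;v,v)^{1/2}\,\|e^{-(t-2\tau)H_\eta}\| .
\end{equation}
For $|\eta|\ge1$ let $\psi(\eta)=|\eta|^{2/3}$. For $|\eta|<1$ let $\psi(\eta)$ be $|\eta|^\alpha$, $|\eta|^2\log(e/|\eta|)$ or $|\eta|^2$, according as $\alpha<2$, $\alpha=2$ or $\alpha>2$. These low frequency rates are familiar from \cite{BDL,BM}. We need them in operator norm, with no loss of velocity weight.

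\begin{lemma}[Decay of Fourier modes]\label{modes}
\textrm{(i)} If $m$ has order $a>-d$, then $\|e^{-tH_\eta}\|\lesssim e^{-ct|\eta|^{2/3}}$.

\noindent\textrm{(ii)} If $m=\M$ and $\beta>d$, then $\|e^{-tH_\eta}\|\lesssim e^{-ct\psi(\eta)}$.
\end{lemma}

\begin{proof}
The operator $H_\eta$ is conjugate to $-\Delta+U_m+i\eta\cdot v$ with $U_m$ bounded. It is m-accretive, with core $C_c^\infty$ \cite{Ka}. Wei's theorem \cite[Theorem 1.3]{We} states that an m-accretive $H$ satisfies $\|e^{-tH}\|\le e^{\pi/2-t\Psi}$, where $\Psi$ is the infimum of $\|(H-i\lambda)f\|/\|f\|$ over $\lambda\in\R$ and $f\neq0$ in the domain.

So let $\eta\ne0$, $f\in C_c^\infty$ and $g=(H_\eta-i\lambda)f$. Put $\rho=|\eta|^{-1/3}$ and $e=\eta/|\eta|$. Norms are those of $L^2(m)$. The real part of $\langle g,f\rangle$ gives
\begin{equation}\label{real}
\|\nabla f\|^2\le\|f\|\|g\| .
\end{equation}
Let $S=\{|\eta\cdot v-\lambda|<\rho^{-2}\}$, a slab of width $2\rho$. Let $\vartheta$ be the truncation of $\rho^2(\eta\cdot v-\lambda)$ at the levels $\pm1$, so that $|\nabla\vartheta|\le\rho^{-1}$. The imaginary part of $\langle g,\vartheta f\rangle$ gives
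\begin{equation}\label{imag}
\int_{S^c}|f|^2m\le\rho^2\|f\|\|g\|+\rho\|f\|\|\nabla f\| .
\end{equation}
If $v\in S$, then $v+2\rho e\notin S$. The values of $m$ on the segment between these points are comparable, provided $\rho\le1$ or $|v|\ge4\rho$. Comparing $f(v)$ with $f(v+2\rho e)$ and using \eqref{imag}, we get
\begin{equation}\label{outer}
\|f\|^2\lesssim\rho^2\|\nabla f\|^2+\rho^4\|g\|^2+\mathbf 1_{\{\rho>1\}}\int_{B_{4\rho}}|f|^2m .
\end{equation}
For $\rho\le1$, this and \eqref{real} give $\|f\|\lesssim\rho^2\|g\|$, as required in both cases. Assume now that $\rho>1$.

(i) The set $B_{8\rho}\setminus S$ contains a ball of radius $\rho$. By doubling and the Poincar\'e inequality on $B_{8\rho}$, the last term of \eqref{outer} is $\lesssim\int_{S^c}|f|^2m+\rho^2\|\nabla f\|^2$. With \eqref{real} and \eqref{imag} we obtain $\|f\|\lesssim\rho^2\|g\|$ again.

(ii) Let $f_*$ be the mean of $f$ over $B_2$. Hardy's inequality along rays, valid because $\beta>d-2$, and the Poincar\'e inequality on $B_2$ give $\|\jb v^{-1}(f-f_*)\|\lesssim\|\nabla f\|$. So the last term of \eqref{outer} is $\lesssim|f_*|^2+\rho^2\|\nabla f\|^2$. To bound $f_*$, test the equation for $f$ against a real function $\phi$ supported in $B_{2\rho}$, and write $f=f_*+(f-f_*)$. This gives
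\[
|f_*|\,\Big|\int(\eta\cdot v-\lambda)\phi\,\M\Big|\lesssim\|g\|\|\phi\|+\|\nabla f\|\Big(\|\nabla\phi\|+(\rho^{-2}+|\lambda|)\|\jb v\phi\|\Big).
\]
Let $\zeta$ be a radial cutoff equal to $1$ on $B_\rho$, supported in $B_{2\rho}$, with $|\nabla\zeta|\lesssim1/\rho$.

If $|\lambda|\ge\rho^{-2}$, take $\phi=\zeta$. Since $\M$ is even, the integral on the left has size $|\lambda|$. Hence $|f_*|\lesssim\rho^2\|g\|+\rho\|\nabla f\|$.

If $|\lambda|<\rho^{-2}$, take the odd function $\phi=(e\cdot v)\jb v^2\zeta$. Put $D=\int_{B_\rho}\jb v^4\M$, and note that $|\eta|^2D\asymp\psi(\eta)$. The integral on the left is $\asymp|\eta|D$, while
\[
\|\nabla\phi\|^2\lesssim D,\qquad\|\phi\|^2\lesssim\rho^2D,\qquad\|\jb v\phi\|^2\lesssim\rho^4D .
\]
Hence $\psi|f_*|^2\lesssim\rho^2\|g\|^2+\|\nabla f\|^2$.

Since $\psi\lesssim\rho^{-2}$, in both cases \eqref{outer} and \eqref{real} give
\[
\psi\|f\|^2\lesssim\|\nabla f\|^2+\rho^2\|g\|^2\lesssim\|f\|\|g\|+\psi^{-1}\|g\|^2 .
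\]
Thus $\psi\|f\|\lesssim\|g\|$.
\end{proof}

\subsection{The Green function for a doubling weight}

\begin{proposition}\label{doubling}
If $m$ has order $a>-d$, then $p_m(t,x;v_0,v)\simeq t^{-2d}(\sqrt t+w)^{-a}e^{-cQ}$. In particular Theorem \ref{main}(2) holds.
\end{proposition}

\begin{proof}
Write $\mathsf V(v)=\mathsf V(v,\sqrt t)$. The ratio of $\sqrt t+\jb{v_0}$ and $\sqrt t+\jb v$ lies between $(1+\sqrt Q)^{-1}$ and $1+\sqrt Q$. Powers of $1+Q$ can be absorbed in the exponential. So it suffices to prove
\[
p_m\simeq t^{-3d/2}\big(\mathsf V(v_0)\mathsf V(v)\big)^{-1/2}e^{-cQ}.
\]
Lemma \ref{GSC} and Jensen's inequality in time give, for small $c$ and $s\le t$,
\begin{equation}\label{expmom}
\E_{v_0}\exp\Big(c\frac{|V_s-v_0|^2}{t}+c\frac{|X_s-sv_0|^2}{t^3}\Big)\lesssim1 .
\end{equation}

\emph{Step 1: Upper bound.} By \eqref{sandwich} with $\tau=t/3$ and Lemma \ref{modes}(i),
\begin{equation}\label{hatm}
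|\widehat p_m(t,\eta;v_0,v)|\lesssim\big(\mathsf V(v_0)\mathsf V(v)\big)^{-1/2}e^{-ct|\eta|^{2/3}} .
\end{equation}
Integration in $\eta$ gives the upper bound without the factor $e^{-cQ}$. Now write
\[
p_m(t,x;v_0,v)=\iint p_m(\tfrac t2,y;v_0,u)\,p_m(\tfrac t2,x-y;v,u)\,m(u)\,du\,dy,
\]
and set
\[
E_1=\frac{|u-v_0|^2}t+\frac{|y-\frac t2v_0|^2}{t^3},\qquad E_2=\frac{|u-v|^2}t+\frac{|x-y-\frac t2v|^2}{t^3}.
\]
Then $Q\le2(E_1+E_2)$. Where $E_1\ge Q/4$, bound the second factor by $Ct^{-3d/2}(\mathsf V(v_0)\mathsf V(v))^{-1/2}(1+E_1)^C$, and integrate the first factor using \eqref{expmom}. This produces the factor $e^{-cQ}$. The set $E_2\ge Q/4$ is symmetric.

\emph{Step 2: Lower bound when $|v_0|,|v|\ge\sqrt t$.} If the path $Z$ in \eqref{FK} avoids $B_{\sqrt t/2}$, then $\int_0^t|U_m(Z_s)|ds\lesssim1$. So it suffices to show that this event has probability $\gtrsim e^{-CQ}$. By scaling we may take $t=1$. Then $Z=\bar\gamma+Z^0$, where
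\[
\bar\gamma(s)=v_0+s(v-v_0)+6s(1-s)\big(x-\tfrac12(v_0+v)\big),\qquad\int_0^1|\bar\gamma'|^2\le12Q .
\]
The process $Z^0$ is centered Gaussian, with Cameron--Martin space $\{k\in H_0^1:\int k=0\}$.

There is a path $\gamma$ from $v_0$ to $v$ with $\int_0^1\gamma=x$, $|\gamma|\ge1$ and $\int_0^1|\gamma'|^2\lesssim1+Q$. Indeed, if $|v_0|\ge1+4\sqrt Q$ we take $\gamma=\bar\gamma$. Otherwise $|v_0|+|v|+|x|\lesssim1+\sqrt Q$. Go radially from $v_0$ to the unit sphere, travel on the sphere, resting for time $1/(4d)$ at each of $\pm e_1,\dots,\pm e_d$, and leave radially to $v$. Since $d\ge2$, this is possible with speed $\lesssim1+\sqrt Q$. The error in the integral is $O(1+\sqrt Q)$, and it is a nonnegative combination of the vectors $\pm e_j$. We remove it by adding outward tent functions during the rests.

The Cameron--Martin formula and the symmetry of $Z^0$ now give
\[
\mathbf P\big(\|Z-\gamma\|_\infty\le\tfrac12\big)\ge e^{-\frac14\int|\gamma'-\bar\gamma'|^2}\,\mathbf P\big(\|Z^0\|_\infty\le\tfrac12\big)\gtrsim e^{-CQ}.
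\]

\emph{Step 3: General lower bound.} Let $e=v_0/|v_0|$, or any unit vector if $v_0=0$. By Lemma \ref{GSC} and \eqref{expmom}, for a large constant $A$ the event
\[
|V_{t/3}-v_0-2\sqrt t\,e|\le\sqrt t,\qquad|X_{t/3}-\tfrac t3v_0|\le At^{3/2}
\]
has $\Pb_{v_0}$-probability at least $c$. On it, $|V_{t/3}|\ge\sqrt t$ and $t^{d/2}m(V_{t/3})\asymp\mathsf V(v_0)$. Split $[0,t]$ into thirds. Restrict the first third to this event, and the reversed last third to the corresponding event for $v$. Step 2 applies to the middle third, whose value of $Q$ is $\lesssim1+Q$. This proves the lower bound.
\end{proof}

\subsection{The expansion in flights}

From now on $\beta>d$. Define
\[
K=\chi/h\in[0,1],\qquad\kappa(du)=K(u)\M(u)\,du,\qquad\widetilde\M=h^2\M,\qquad b=6\alpha-\beta .
\]
Note that $d+b=2+3\alpha$. Since $\Delta\log h=K+\nabla\Phi\cdot\nabla\log h-|\nabla\log h|^2$, Lemma \ref{hlem} shows that $\widetilde\M$ is a weight of order $b>-d$. Also $U_{\widetilde\M}=U_\M+K$. By \eqref{FK},
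\[
p^0(t,x;v_0,v):=h(v_0)h(v)\,p_{\widetilde\M}(t,x;v_0,v)
\]
is therefore the Green function of the process killed at rate $K$. Proposition \ref{doubling} identifies it with the kinetic wave:
\begin{equation}\label{kinetic}
p^0\simeq\frac{(\jb{v_0}\jb v)^{3\alpha}}{t^{2d}(\sqrt t+w)^{b}}\,e^{-cQ},\qquad p^0\le p\le e^tp^0 .
\end{equation}

Run an independent Poisson clock of rate one, and keep a ring at time $s$ with probability $K(V_s)$. The retained times $T_1<T_2<\cdots$ are called \emph{marks}. They are finite because $V$ is recurrent. Under $\Pb_v$ the law of $(T_1,X_{T_1},V_{T_1})$ is $p^0(s,y;v,u)\,ds\,dy\,\kappa(du)$.

Insert $1=e^{-\int K}\sum_n(\int K)^n/n!$ in \eqref{FK}, where $\int K=\int_0^tK(Z_s)ds$. This gives the pointwise identity
\begin{equation}\label{series}
p(t,x;v_0,v)=\sum_{n\ge0}\int\prod_{j=0}^np^0(s_j,y_j;u_j,u_{j+1})\prod_{j=1}^nds_j\,dy_j\,\kappa(du_j),
\end{equation}
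where $u_0=v_0$, $u_{n+1}=v$, $s_j>0$, $\sum s_j=t$ and $\sum y_j=x$. The $j$th factor is a \emph{flight} with duration $s_j$ and displacement $y_j$. It is \emph{interior} if $0<j<n$. Reversing the order of the flights exchanges $v_0$ and $v$. The remainder $p^1=p-p^0$ satisfies
\begin{equation}\label{duhamel}
p^1(t,x;v_0,v)=\int_0^t\!\!\iint p^0(s,y;v_0,u)\,p(t-s,x-y;u,v)\,dy\,\kappa(du)\,ds .
\end{equation}
We shall often use
\begin{equation}\label{mass}
\iint p(s,y;v,u)\,dy\,\kappa(du)=\E_vK(V_s)\le1 .
\end{equation}

\begin{lemma}[One flight]\label{one}
Let $|u|\le1$. For $s\ge1$,
\begin{equation}\label{fl}
p^0(s,y;v,u)\simeq\jb v^{3\alpha}s^{-1-\frac32(d+\alpha)}\exp\Big(-c\frac{\jb v^2}s-c\frac{|y|^2}{s^3}\Big).
\end{equation}
The upper bound also holds for $s<1$ if $|v|+|y|\ge6$. Consequently, if $r\ge0$ and $|v|+r\ge6$, then
\begin{equation}\label{long}
\int_0^t\sup_{|y|\ge r,\,|u|\le1}p^0(s,y;v,u)\,ds\lesssim\frac{\jb v^{3\alpha}}{(\jb v^3+r)^{d+\alpha}}\exp\Big(-c\frac{\jb v^2}t-c\frac{r^2}{t^3}\Big).
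\end{equation}
Moreover, for $r,s\ge1$,
\begin{equation}\label{tails}
\Pb_u(|X_{T_1}|>r)\lesssim r^{-\alpha},\qquad\Pb_u(T_1\ge s)\lesssim s^{-3\alpha/2},\qquad\sup_{y,v}p^0(s,y;v,u)\lesssim s^{-1-3d/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q$ be evaluated at $(s,y;v,u)$, and let $Q'=\jb v^2/s+|y|^2/s^3$. We always have $Q\lesssim Q'$ and $|y|^2/s^3\lesssim Q+\jb v^2/s$. If $s\ge1$ or $|v|\ge2$, then $\jb v^2/s\lesssim1+Q$. If $s<1$, $|v|<2$ and $|y|\ge4$, then $Q'\lesssim|y|^2/s^3\lesssim Q$. So $1+Q\asymp1+Q'$ in all the cases considered. Since $2d+b/2=1+\frac32(d+\alpha)$, \eqref{fl} follows from \eqref{kinetic}.

For \eqref{long}, bound half of the exponent by its value at $s=t$, and integrate the rest over $(0,\infty)$. The first bound in \eqref{tails} follows from \eqref{long} with $t=\infty$. The other two follow from \eqref{fl}.
\end{proof}

\section{In the fluid region}\label{fluid}

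By \eqref{kinetic}, the upper bound in \eqref{three} holds for $t\le4$, and it holds for $p^0$ at all times. Put
\[
\ell=\Lambda+|x|,\qquad Q_0=\frac{w^2}t+\frac{|x|^2}{t^3}\gtrsim Q,\qquad\Lambda_*=R+w\min(w^2,t).
\]
It remains to prove, for $t\ge4$, that
\begin{equation}\label{goal}
p^1(t,x;v_0,v)\lesssim\Big[\Lambda^{-d}e^{-c|x|^2/\Lambda^2}+(t+w^{3\alpha})\,\ell^{-d-\alpha}\Big]e^{-cQ_0}.
\end{equation}
This section treats the fluid region $|x|\lesssim\Lambda_*$. Note that $t^{1/\alpha}\le R\lesssim t^{3/2}$ for $t\ge1$.

\begin{lemma}\label{core}
\textrm{(i)} For $t\ge1$ and $v_0,v$ in a fixed bounded set,
\[
|\widehat p(t,\eta;v_0,v)|\lesssim e^{-c(R|\eta|)^{2/3}},\qquad p+R|\nabla_xp|\lesssim R^{-d}.
\]
\textrm{(ii)} For $t\ge2$, $|u|\le1$ and all $x,v$, we have $p(t,x;u,v)\lesssim R^{-d}$.

\noindent\textrm{(iii)} For $t\ge4$ and all $x,v_0,v$, we have $p^1(t,x;v_0,v)\lesssim R^{-d}$.
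\end{lemma}

\begin{proof}
The quotient $\psi(\eta)/|\eta|^{2/3}$ is nondecreasing in $|\eta|$, and $t\psi(\eta)\asymp1$ when $|\eta|=1/R$. Hence $t\psi(\eta)\gtrsim(R|\eta|)^{2/3}$ for $R|\eta|\ge1$. Part (i) follows from \eqref{sandwich} with $\tau=1/3$, Lemma \ref{modes}(ii) and Fourier inversion.

In \eqref{duhamel}, the times $s\ge t/2$ contribute $\lesssim t^{-3d/2}\lesssim R^{-d}$, by \eqref{tails} and \eqref{mass}. The times $s\le t/2$ contribute at most
\[
\sup\{p(t',y;u,v):\ t/2\le t'\le t,\ |u|\le1,\ y\in\R^d\},
\]
because the law of the first flight is a probability measure. If $|v|\le1$, this is $\lesssim R^{-d}$ by (i), and $p^0(t,x;v_0,v)\lesssim R^{-d}$ by \eqref{tails}. By symmetry this proves (ii). Using (ii) in place of (i) proves (iii).
\end{proof}

\begin{proposition}[Fluid region]\label{inner}
For each fixed $A$, \eqref{goal} holds when $t\ge4$ and $|x|\le A\Lambda_*$.
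\end{proposition}

\begin{proof}
Here $|x|\lesssim\Lambda$ and $Q_0\lesssim1+w^2/t$, so we must show $p^1\lesssim\Lambda^{-d}e^{-cw^2/t}$. By symmetry let $w=\jb{v_0}$. If $w^3\le300R$, then $\Lambda\asymp R$ and $w^2\lesssim t$, and Lemma \ref{core}(iii) applies. Otherwise $|v_0|\ge6$ and $\Lambda\asymp w^3$. Then \eqref{duhamel}, \eqref{mass} and \eqref{long} with $r=0$ give $p^1\lesssim w^{-3d}e^{-cw^2/t}$.
\end{proof}

\section{In the flight region}\label{flight}

\subsection{Short flights}

We first show that short flights rarely add up to a large displacement. Put
\[
z=|x|/t^{1/\alpha},\qquad N=d+\alpha+1,\qquad J=\lceil4N/\alpha\rceil,\qquad\delta=1/(12J).
\]
Let $T_0=0$ and $\Delta_j=X_{T_j}-X_{T_{j-1}}$.

\begin{lemma}\label{short}
Let $t\ge1$, $|x|\ge R$ and $|u|\le1$. Let $\Pi$ be the $\Pb_u$-probability that for some $k$ we have $T_k\le t$, $|X_{T_k}|\ge|x|/4$, and $|\Delta_j|\le\delta|x|$ for all $j\le k$. Then
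\[
\Pi\lesssim\big(e^{-c|x|^2/R^2}+z^{-N}\big)e^{-c|x|^2/t^3}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} We show that
\begin{equation}\label{Pi1}
\Pi\lesssim e^{-t}+z^{-2N}+e^{-c|x|^2/R^2}.
\end{equation}
We may assume that $z$ is large. Let $n=\lceil3t\rceil$ and $r_1=|x|z^{-1/2}\ge1$. The Poisson clock rings more than $n$ times in $[0,t]$ with probability at most $e^{-t}$. By \eqref{tails} and the Markov property, the probability that at least $J$ of $|\Delta_1|,\dots,|\Delta_n|$ exceed $r_1$ is at most
\[
(Cnr_1^{-\alpha})^J\lesssim z^{-J\alpha/2}\le z^{-2N}.
\]
Put $Y_j=\Delta_j\mathbf 1_{\{|\Delta_j|\le r_1\}}$. Outside these two events, the event defining $\Pi$ forces $|Y_1+\dots+Y_k|\ge|x|/6$ for some $k\le n$.

Let $\sigma^2=\sup_{|u|\le1}\E_u|Y_1|^2$. Then $\sigma\le r_1$, and $\sigma^2\lesssim1+\int_1^{|x|}s^{1-\alpha}ds$ by \eqref{tails}. The function $\mu(u)=\E_uY_1$ is odd, and $|\mu|\le\sigma$.

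Let $P$ be the transition operator of the chain $(V_{T_j})$ on $\overline{B_1}$. It preserves odd functions. By \eqref{fl} we have $P(u,\cdot)\ge c\kappa$, and $\kappa$ is even. So $P$ is a strict contraction on bounded odd functions. Hence $\varphi=\sum_{j\ge0}P^j\mu$ satisfies $|\varphi|\lesssim\sigma$ and $\varphi-P\varphi=\mu$. It follows that
\[
M_k=Y_1+\dots+Y_k+\varphi(V_{T_k})-\varphi(u)
\]
is a martingale, with increments $O(r_1)$ and conditional variances $O(\sigma^2)$. For large $z$ we have $2\sup|\varphi|\le|x|/12$. Freedman's inequality \cite{Fr}, applied to each coordinate, gives
\[
\Pb_u\Big(\max_{k\le n}|M_k|\ge\frac{|x|}{12}\Big)\lesssim\exp\Big(-c\frac{|x|^2}{t\sigma^2}\Big)+e^{-c\sqrt z}.
\]
If $\alpha<2$, then $|x|^2/(t\sigma^2)\gtrsim z^\alpha$. If $\alpha>2$, it is $\gtrsim|x|^2/R^2$. If $\alpha=2$, then $\sigma^2\lesssim\log(e+t)+\log(e+z)$, so it is $\gtrsim\min(|x|^2/R^2,z)$. This proves \eqref{Pi1}.

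\emph{Step 2.} Let $\lambda(s)=1/(4(t+s))$. Since $\lambda'=-4\lambda^2$ and $|v\cdot\nabla\Phi|\le C$, we have
\[
(\partial_s+L)e^{\lambda|v|^2}\le C\lambda e^{\lambda|v|^2}.
\]
Hence $\E_ue^{|V_s|^2/(8t)}\lesssim1$ for $s\le t$. By Jensen's inequality $\E_u\exp\big((\int_0^t|V_s|ds)^2/(8t^3)\big)\lesssim1$, and so $\Pi\lesssim e^{-c|x|^2/t^3}$.

Take the geometric mean of this bound and \eqref{Pi1}. Since $z\le|x|$, we have $e^{-t/2}\lesssim z^{-N}(1+|x|/t^{3/2})^N$. The last factor is absorbed by the Gaussian, and the lemma follows.
\end{proof}

\subsection{Long flights}

\begin{proposition}[Flight region]\label{far}
The bound \eqref{goal} holds when $t\ge4$ and $|x|\ge6\Lambda_*/\delta$.
\end{proposition}

\begin{proof}
Let $r=\delta|x|\ge6$. Call a flight \emph{long} if its displacement has length greater than $r$. We sort the configurations in \eqref{series} with $n\ge1$ into three classes.

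\emph{The first or last flight is long.} By \eqref{duhamel}, \eqref{mass}, \eqref{long} and symmetry, these contribute
\begin{equation}\label{ends}
\lesssim w^{3\alpha}|x|^{-d-\alpha}e^{-c|x|^2/t^3}.
\end{equation}

\emph{Some interior flight is long.} These contribute at most
\begin{equation}\label{I}
I=\int p(s_1,y_1;v_0,u)\,p^0(s,y;u,u')\,\mathbf 1_{\{|y|>r\}}\,p(s_2,y_2;u',v)\,\kappa(du)\kappa(du')\,dy_1dy_2\,ds_1ds,
\end{equation}
where $s_2=t-s_1-s>0$ and $y=x-y_1-y_2$. Bound the middle factor by its supremum, and use \eqref{mass} twice and then \eqref{long}. We obtain
\begin{equation}\label{Ibound}
I\lesssim t\,|x|^{-d-\alpha}e^{-c|x|^2/t^3}.
\end{equation}

\emph{No flight is long.} Let $T'$ be the first mark with $|X_{T'}|\ge|x|/3$. It exists, since the last mark is within distance $r$ of $x$. We have $|X_{T'}|\le|x|/3+r$, and so $|x-X_{T'}|\ge|x|/3$. Thus the last mark $T''$ with $|x-X_{T''}|\ge|x|/3$ satisfies $T''\ge T'$. Hence $T'\le t/2$ or $T''\ge t/2$. Reversal exchanges these alternatives, so we consider the first.

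Cut the series at $T'$. The flights after $T'$ sum to at most $p(t-T',x-X_{T'};V_{T'},v)\lesssim R^{-d}$, by Lemma \ref{core}(ii). Between $T_1$ and $T'$ the particle moves by at least $|x|/3-r\ge|x|/4$, with no long flight. Apply Lemma \ref{short} from time $T_1$. The class contributes
\begin{equation}\label{none}
\lesssim R^{-d}\big(e^{-c|x|^2/R^2}+z^{-N}\big)e^{-c|x|^2/t^3},\qquad\text{where }R^{-d}z^{-N}\le z^{-1}\,t\,|x|^{-d-\alpha}.
\end{equation}

In the present region $Q_0\lesssim1+|x|^2/t^3$. Since $\Lambda\le(1+w^2/t)\Lambda_*$, we also have $\Lambda\le\ell\lesssim(1+Q_0)|x|$. In particular
\[
R^{-d}e^{-c|x|^2/R^2}\lesssim|x|^{-d}e^{-c|x|^2/(2R^2)}\lesssim(1+Q_0)^d\Lambda^{-d}e^{-c|x|^2/(2\Lambda^2)}.
\]
After absorbing powers of $1+Q_0$, the bounds \eqref{ends}, \eqref{Ibound} and \eqref{none} give \eqref{goal}.
\end{proof}

Propositions \ref{inner} and \ref{far}, together with \eqref{kinetic}, prove the following.

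\begin{theorem}[Upper bound]\label{upper}
The upper bound in \eqref{three} holds.
\end{theorem}

\section{The lower bounds}\label{low}

By \eqref{kinetic}, $p$ is bounded below by the kinetic wave. We must find the other two waves.

\begin{lemma}[Return to small velocities]\label{return}
There are $A,t_1,c_1>0$ such that, for $t\ge t_1$ and $\jb v^2\le4t$,
\[
\int\!\!\int_{|y|\le A(R(t)+\jb v^3)}p(t,y;v,u)\,dy\,\kappa(du)\ge c_1 .
\]
\end{lemma}

\begin{proof}
Let $|u|,|u'|\le1$. By \eqref{FK} we have $q(1;u,\cdot)\gtrsim K$. So for $s\ge2$,
\[
q(s;u,u')\gtrsim\|e^{(s-2)L/2}K\|_{L^2(\M)}^2\ge\Big(\int K\M\Big)^2 .
\]
For $t\ge4$ the Markov property therefore gives $\E_vK(V_t)\gtrsim\Pb_v(T_1\le t/2)$. Let $s_*=\max(1,\jb v^2/16)\le t/4$. Integrating \eqref{fl} over $s_*\le s\le2s_*$ and $|y|\le s^{3/2}$ shows that this probability is $\gtrsim1$. So the integral over all $y$ is $\gtrsim1$.

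By Theorem \ref{upper}, the part $|y|>A(R+\jb v^3)$ is $\lesssim A^{-\alpha}+t^{-1}$. Here $t^{-1}$ bounds the total mass $\jb v^{3\alpha}t^{-1-3\alpha/2}$ of the kinetic wave, up to a constant. Take $A$ and $t_1$ large.
\end{proof}

By symmetry assume $w=\jb{v_0}$. Let $t_0\geq\max(8,4t_1)$ be a large constant, to be fixed below.

Suppose first that $t\le t_0\jb v^2$. Then the first two terms in the bracket of \eqref{three} are $\lesssim w^{-3d}$. Also $w\lesssim\jb v(1+\sqrt Q)$, so the third term is
\[
\gtrsim t^{-2d}w^\beta(1+Q)^{-C}\gtrsim w^{-3d}(1+Q)^{-C}.
\]
In this case the lower bound follows from \eqref{kinetic}.

We may therefore assume that $t>t_0\jb v^2$. Then $Q_0\lesssim1+Q$, and it suffices to prove lower bounds with the factor $e^{-CQ_0}$.

\subsection{The flight wave}

\begin{proposition}\label{lowflight}
Under these assumptions, $p(t,x;v_0,v)\gtrsim(t+w^{3\alpha})\,\ell^{-d-\alpha}e^{-CQ_0}$.
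\end{proposition}

\begin{proof}
Let $s_0=\min(A_1\ell^{2/3},t/8)\ge1$, where $A_1$ is a large constant. If $s_0\le s\le2s_0$ and $|y-x|\lesssim\min(\ell,t^{3/2})$, then $w^2/s+|y|^2/s^3\lesssim1+Q_0$. So for $\jb{v'}\lesssim w$ and $|u|\le1$, \eqref{fl} gives
\begin{equation}\label{lowone}
p^0(s,y;v',u)\gtrsim s_0^{-1}\jb{v'}^{3\alpha}\ell^{-d-\alpha}e^{-CQ_0}.
\end{equation}
Restrict \eqref{duhamel} to $s_0\le s\le2s_0$ and $|x-y|\le A(R+\jb v^3)$. By \eqref{lowone} with $v'=v_0$ and Lemma \ref{return},
\[
p\gtrsim w^{3\alpha}\ell^{-d-\alpha}e^{-CQ_0}.
\]
This suffices if $w^{3\alpha}\ge t$.

Let $w^{3\alpha}<t$. Then $w^2\le t$ and $\Lambda\le2R$. In \eqref{series} keep only the configurations in which the \emph{first} interior flight of duration at least $s_0$ starts at a time $s_1\in[t/4,t/2]$ and lasts at most $2s_0$. This flight is unique, so nothing is counted twice.

Let $E$ be the event that $T_{k+1}-T_k\ge s_0$ for some $k\ge1$ with $T_k\le t$. By \eqref{tails} and $\ell^\alpha\ge t$,
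\[
\Pb_{v_0}(E)\lesssim t\,s_0^{-3\alpha/2}\lesssim A_1^{-3\alpha/2}+t^{1-3\alpha/2}.
\]
This is at most $c_1/2$ when $A_1$ and $t_0$ are large. For each $s_1$, the admissible initial parts with displacement at most $A\Lambda$ then have total mass at least
\[
\E_{v_0}\big[K(V_{s_1});\,|X_{s_1}|\le A\Lambda\big]-\Pb_{v_0}(E)\ge c_1/2,
\]
by Lemma \ref{return}. The part after the selected flight lasts at least $t/4$. By the same lemma it has mass at least $c_1$ on displacements at most $A\Lambda$. Apply \eqref{lowone} with $|v'|\le1$ to the selected flight, and integrate in $s$ and $s_1$. This gives $p\gtrsim t\,\ell^{-d-\alpha}e^{-CQ_0}$.
\end{proof}

\subsection{The fluid wave}

\begin{proposition}\label{lowfluid}
Under the same assumptions, $p(t,x;v_0,v)\gtrsim\Lambda^{-d}e^{-C|x|^2/\Lambda^2}e^{-CQ_0}$.
\end{proposition}

\begin{proof}
If $\alpha<2$ or $w^3>R$, then $\Lambda^\alpha\lesssim t+w^{3\alpha}$, and the claim follows from Proposition \ref{lowflight}. The same holds if $w^3\le R$ and $|x|^2>R^2\sqrt t$, since then every power of $R$ is bounded by a power of $|x|/R$. So assume
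\[
\alpha\ge2,\qquad w^3\le R,\qquad|x|^2\le R^2\sqrt t .
\]

\emph{Step 1: Near the origin.} The function $g_s(y)=\iint p(s,y;u,u')\,\kappa(du)\kappa(du')$ is even. For large $s$, Lemma \ref{return} gives a point $y_0$ with $g_s(y_0)\gtrsim R(s)^{-d}$. By the gradient bound in Lemma \ref{core}(i), $g_s\gtrsim R(s)^{-d}$ on the balls of radius $cR(s)$ about $y_0$ and $-y_0$. Therefore $g_s*g_s\gtrsim R(s)^{-d}$ on $|y|\le cR(s)$.

We also have $p(1,y;u,u')\gtrsim1$ for $|y|,|u|,|u'|\le1$, and $\M\,du\ge\kappa$. Apply the Chapman--Kolmogorov equation with time steps $1,s,1,s,1$. We obtain $\delta_1,t_2>0$ such that
\begin{equation}\label{near}
p(\tau,y;u,u')\gtrsim R(\tau)^{-d}\qquad\text{for }\tau\ge t_2,\quad|y|\le\delta_1R(\tau),\quad|u|,|u'|\le1 .
\end{equation}

\emph{Step 2: Chaining.} Let $|y-x|\le2A\Lambda$. Put $n=\lceil A_2(1+|x|^2/R^2)\rceil$ and $\tau=t/(2n)$. If $t_0$ is large in terms of $A_2$, then $n\le t^{2/3}$. Hence $\tau\ge t_2$ and $R(\tau)\gtrsim R/\sqrt n$, with a constant independent of $A_2$. Also $|y|/n\lesssim R/\sqrt{A_2n}$. Fix $A_2$ so that $|y|/n\le\delta_1R(\tau)/3$.

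Use \eqref{near} $n$ times. Take the intermediate velocities in $B_1$, and the $j$th position within $\delta_1R(\tau)/3$ of $jy/n$. This gives
\[
p(t/2,y;u,u')\ge c^nR(\tau)^{-d}\gtrsim R^{-d}e^{-C|x|^2/R^2}.
\]
Finally, attach time intervals of length $t/4$ at both ends by Lemma \ref{return}. The lemma applies because $w^2\le R^{2/3}\le t$ for large $t$. Since $\Lambda\asymp R$, the claim follows.
\end{proof}

We have proved the following, which completes the proof of Theorem \ref{main}.

\begin{theorem}[Lower bound]\label{lower}
The lower bound in \eqref{three} holds.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{density}]
Here $1+Q\asymp1+Q_0$. For the lower bound, integrate \eqref{three} over $|v|\le1$.

For the upper bound, the kinetic wave is at most a power of $1+Q_0$ times the flight wave. The fluid wave is $\lesssim R^{-d}e^{-c|x|^2/R^2}$ if $w^3\le R$, and it is bounded by a multiple of the flight wave otherwise. It remains to note that
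\[
\int(t+w^{3\alpha})e^{-cw^2/t}\M(v)\,dv\lesssim t+\int\jb v^{2-d}e^{-c|v|^2/t}dv\lesssim t .
\]
The moment estimates follow by integration in $x$.
\end{proof}

\section{The exact profile}\label{prof}

In this section $\M=c_\beta\jb v^{-\beta}$ with $\beta>d$, and $v_0,v$ are fixed.

\subsection{The scaling limit of one flight}

Put $\mathcal F=\int\chi\M=\int h\,d\kappa$. The function $h$ is radial, and $|S^{d-1}|r^{d-1}\M h'=\mathcal F$ for $r\ge1$. So, as $r\to\infty$,
\[
h(r)\sim h_\infty r^{3\alpha},\qquad\frac{rh'(r)}{h(r)}\to3\alpha,\qquad\text{where }h_\infty=\frac{\mathcal F}{3\alpha c_\beta|S^{d-1}|}.
\]
Let $Y$ solve $dY_s=\sqrt2\,dW_s+b\,Y_s|Y_s|^{-2}ds$ with $Y_0=\omega_0\ne0$. Up to a linear time change, $|Y|$ is a Bessel process of dimension $d+b=2+3\alpha>2$. So $Y$ never hits $0$.

\begin{lemma}\label{limit}
The pair $(\int_0^sY,\,Y_s)$ has a density $p_\infty(s,y;\omega_0,\omega)$ with respect to $dy\,|\omega|^bd\omega$. It extends continuously to all $s>0$ and $y,\omega_0,\omega\in\R^d$. As $\eps\to0$, locally uniformly,
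\[
p_\eps(s,y;\omega_0,\omega):=c_\beta h_\infty^2\,\eps^{-4d-b}\,p_{\widetilde\M}\Big(\frac s{\eps^2},\frac y{\eps^3};\frac{\omega_0}\eps,\frac\omega\eps\Big)\longrightarrow p_\infty(s,y;\omega_0,\omega).
\]
\end{lemma}

\begin{proof}
The function $p_\eps$ is the Green function for the weight $m_\eps(\omega)=\eps^b\widetilde\M(\omega/\eps)/(c_\beta h_\infty^2)$. Locally uniformly on $\omega\ne0$ we have $m_\eps\to|\omega|^b$ and $\nabla\log m_\eps\to b\,\omega/|\omega|^2$. So for $\omega_0\ne0$ the corresponding diffusions converge in law to $Y$. This identifies every locally uniform limit of $p_\eps$. By the Arzel\`a--Ascoli theorem, it suffices to prove local boundedness and equicontinuity.

Let $(s,\omega_0,\omega)$ range in a compact subset of $(0,\infty)\times\R^{2d}$. Rescaling \eqref{hatm} gives $|\widehat p_\eps|\lesssim e^{-c|\eta|^{2/3}}$, uniformly in $\eps\le1$. So it suffices to prove that $\widehat p_\eps$ is equicontinuous in $(s,\omega_0,\omega)$ for each fixed $\eta$.

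Let $q_\eps=\int p_\eps\,dy$. By Lemma \ref{GSC}, these kernels satisfy Gaussian bounds and local H\"older estimates uniformly in $\eps$. For $\tau<s/2$, drop the factor $e^{-i\eta\cdot X_\tau}$ on the time interval $[0,\tau]$. Since $\E|X_\tau|\lesssim\tau$, we get
\[
\widehat p_\eps(s,\eta;\omega_0,\omega)=\int q_\eps(\tau;\omega_0,\omega_1)\,\widehat p_\eps(s-\tau,\eta;\omega_1,\omega)\,m_\eps(\omega_1)\,d\omega_1+O(|\eta|\tau).
\]
The second factor in the integrand is bounded uniformly in $\omega_1$. With $s-\tau$ held fixed, the integral is therefore equicontinuous in $(\tau,\omega_0)$. Since $\tau$ may be taken arbitrarily small, $\widehat p_\eps$ is equicontinuous in $(s,\omega_0)$. Symmetry gives equicontinuity in $\omega$.
\end{proof}

Define $\mathsf j(s,y)=c_\beta(3\alpha|S^{d-1}|)^2\,p_\infty(s,y;0,0)$. Since $4d+b=2+3(d+\alpha)$, Lemma \ref{limit} gives
\begin{equation}\label{jlim}
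\eps^{-2-3(d+\alpha)}\,p^0\Big(\frac s{\eps^2},\frac y{\eps^3};u,u'\Big)\longrightarrow\frac{h(u)h(u')}{\mathcal F^2}\,\mathsf j(s,y),
\end{equation}
locally uniformly in $(s,y)$ and uniformly for $|u|,|u'|\le1$. The function $\mathsf j$ is radial in $y$, and \eqref{fl} shows that $\mathsf j(s,y)\simeq s^{-1-\frac32(d+\alpha)}e^{-c|y|^2/s^3}$. We set
\begin{equation}\label{Theta}
C_*=\int_0^\infty\mathsf j(\theta,e_1)\,d\theta,\qquad\Theta(\xi)=\frac1{C_*}\int_0^\infty\big(1-\theta\xi^{2/3}\big)_+\,\mathsf j(\theta,e_1)\,d\theta .
\end{equation}
As $\mathsf j(\cdot,e_1)$ is positive and integrable, $\Theta$ has the properties listed in Theorem \ref{exact}. The factor $(1-\theta\xi^{2/3})_+$ is the fraction of starting times in $[0,t]$ from which a flight of duration $\theta|x|^{2/3}$ ends before time $t$, when $\xi=|x|/t^{3/2}$.

\subsection{The flight region}

\begin{proposition}\label{bigjump}
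Consider a sequence with $t\to\infty$, $|x|/R\to\infty$ and $|x|/t^{3/2}\to\xi\in[0,\infty)$. If $\alpha\ge2$, assume also that $|x|\ge R\log t$. Then
\[
t^{-1}|x|^{d+\alpha}\,p(t,x;v_0,v)\to C_*\Theta(\xi).
\]
\end{proposition}

\begin{proof}
We use the decomposition in the proof of Proposition \ref{far}. Note that $z\to\infty$. The term $p^0\lesssim t^{-1-\frac32(d+\alpha)}$ and the terms \eqref{ends} and \eqref{none} are all $o(t|x|^{-d-\alpha})$.

The integral $I$ counts each configuration once for each of its long interior flights. The resulting excess is at most the sum over pairs of such flights. Bound the later flight by \eqref{long}, and the part after it by \eqref{mass}. By \eqref{tails} and the Markov property, the excess is
\[
\lesssim r^{-d-\alpha}\,\E_{v_0}\#\{(j,k):1\le j<k,\ T_k\le t,\ |\Delta_{j+1}|>r\}\lesssim t^2r^{-d-2\alpha}=o(t|x|^{-d-\alpha}).
\]

It remains to evaluate $I$. In \eqref{I} substitute $s=\theta|x|^{2/3}$ and $s_1=t\tau$. Fix $\theta,\tau>0$ with $\tau+\theta\xi^{2/3}<1$. Then $s_1,s_2\to\infty$. By Theorem \ref{upper} and $|x|/R\to\infty$, the measure $p(s_1,y_1;v_0,u)\,dy_1\kappa(du)$ concentrates on $y_1=o(|x|)$. By ergodicity of $V$, the integral of $h(u)$ against this measure satisfies
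\[
\E_{v_0}\chi(V_{s_1})\to\mathcal F .
\]
The same holds for the last factor in \eqref{I}. Apply \eqref{jlim} with $\eps=|x|^{-1/3}$. The integral over $(y_1,y_2,u,u')$, multiplied by $|x|^{2/3+d+\alpha}$, tends to $\mathsf j(\theta,e_1)$.

By Lemma \ref{one} and \eqref{mass}, this quantity is always bounded by $C\theta^{-1-\frac32(d+\alpha)}e^{-c/\theta^3}$. Dominated convergence gives
\[
t^{-1}|x|^{d+\alpha}I\to\iint_{\theta,\tau>0,\ \tau+\theta\xi^{2/3}<1}\mathsf j(\theta,e_1)\,d\tau\,d\theta=C_*\Theta(\xi).\qedhere
\]
\end{proof}

\subsection{The fluid region and the matching}

\begin{proof}[Proof of Theorem \ref{exact}]
(1) Fix $\eta$ and $T>0$, and put $H=H_{\eta/R}$. For $t>2T$,
\[
\widehat p(t,\eta/R;v_0,v)=\int\widehat p(T,\eta/R;v_0,\cdot)\,\Big[e^{-(t-2T)H}\,\widehat p(T,\eta/R;\cdot,v)\Big]\M .
\]
As $t\to\infty$, the function $\widehat p(T,\eta/R;\cdot,v)$ tends to $q(T;\cdot,v)$ in $L^2(\M)$, by dominated convergence. As $T\to\infty$, $q(T;\cdot,v)$ tends to $1$ in $L^2(\M)$, because the null space of $L$ consists of the constants. The same holds for $v_0$. The result of \cite{FT2} quoted before Theorem \ref{exact} gives
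\[
\int\big(e^{-(t-2T)H}1\big)\M=\int\E_ue^{-i\eta\cdot X_{t-2T}/R}\,\M(u)\,du\to\widehat{\mathsf s}(\eta).
\]
The semigroup is a contraction, so $\widehat p(t,\eta/R;v_0,v)\to\widehat{\mathsf s}(\eta)$. Lemma \ref{core}(i) supplies an integrable majorant, and Fourier inversion proves (1).

(3) Every sequence in the stated range has a subsequence along which $|x|/t^{3/2}$ converges. Apply Proposition \ref{bigjump}.

(2) The isotropic stable density $\mathsf s$ is positive and continuous, and $\mathsf s(y)\sim C'|y|^{-d-\alpha}$ at infinity for some $C'>0$ \cite{BG}. Let $|x|/R\to\infty$ so slowly that the error in (1) is $o(\mathsf s(x/R))$ and $|x|=o(t^{3/2})$. Since $R^\alpha\sim t$, comparing (1) with Proposition \ref{bigjump} shows that $C'=C_*$.

Now take any sequence with $t\to\infty$ and $|x|\le At^{3/2}$. Pass to a subsequence along which $|x|/t^{3/2}$ converges, and $|x|/R$ either stays bounded or tends to infinity. In the first case $\Theta(|x|/t^{3/2})\to1$, because $R=o(t^{3/2})$, and the claim follows from (1). In the second case it follows from Proposition \ref{bigjump} and $C'=C_*$.
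\end{proof}

\end{document}
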